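# A short proof of the excess risk bound for robust deep regression, and its range of validity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen, Jiao, Lin and Huang state an excess risk bound for deep ReLU regression with a Lipschitz loss and a response with finite $p$-th moment. We give a short, self-contained proof for $1<p\le2$, with an absolute constant, fewer hypotheses and a smaller network. For $p>2$ the printed statement cannot be proved, because it is false: we give a counterexample with bounded noise for every such $p$. Under a calibration condition that the same authors use elsewhere, our proof gives the bound for all $p$. The network approximation theorem and the entropy bound are both proved here.

## 1. Statement and background

### Setting

Let $Z_i=(X_i,Y_i)$, $1\le i\le n$, be independent copies of $(X,Y)\in[0,1]^d\times\mathbb R$. Let $\nu$ be the law of $X$, and let $\|\cdot\|$ be the norm of $L^2(\nu)$. The measurable loss $L$ is $\lambda$-Lipschitz in its first argument. For bounded measurable $f$, put
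$$\mathcal E(f)=\mathbb E\big[L(f(X),Y)-L(f^*(X),Y)\big],\qquad R_n(f)=\frac1n\sum_{i=1}^nL(f(X_i),Y_i).$$
Here $f^*$ is a risk minimiser, so $\mathcal E\ge0$. We assume that $f^*$ is continuous, with Euclidean modulus of continuity $\omega$, and that $|f^*|\le B$ with $B\ge1$.

Let $\mathcal F$ be the class of functions bounded by $B$ that are computed by a fully connected ReLU network with $D$ hidden layers of width $W$. The weights are unrestricted. Let $S$ be the number of parameters of this architecture, and put
$$V=SD\log(nS).$$

Throughout, $\hat f\in\mathcal F$ is any measurable estimator with
$$R_n(\hat f)\le\inf_{\mathcal F}R_n+\lambda B/n .$$
This includes exact minimisers, whose existence is taken for granted in [1]. Since $\mathcal F$ is separable in the uniform norm, such estimators exist and the suprema below are measurable.

There are two optional conditions.

* **(U)** $\mathcal E(f)\le\Lambda\|f-f^*\|^2$ for all measurable $f$ with $|f-f^*|\le\varepsilon$. We then put $\lambda_*=\max\{\Lambda,\lambda/\varepsilon\}$.
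* **(C)** $\|f-f^*\|^2\le\kappa\,\mathcal E(f)$ for all $f\in\mathcal F$.

Condition (U) is Assumption 4 of [1], centred at $f^*$ as in the proofs there. Condition (C) follows from the self-calibration Assumption 5 of [1], for either of the two distances named there. For the second distance, use $u^2\le2B\min\{|u|,u^2\}$ when $|u|\le2B$.

### The printed theorem

For positive integers $N,M$, put $h=(NM)^{-2/d}$. The main theorem of [1], Theorem 4.2, takes
$$W=\max\{4d\lfloor N^{1/d}\rfloor+3d,\ 12N+8\},\qquad D=12M+14.$$
In addition to the setting above, it assumes that:

* $\mathbb E|Y|^p<\infty$ for some $p>1$;
* $\nu$ is absolutely continuous;
* $L$ is also Lipschitz in its second argument and vanishes on the diagonal;
* $2n$ is at least the pseudo-dimension of $\mathcal F$, which forces $n\ge2$.

It asserts that
$$\mathbb E\,\mathcal E(\hat f)\le C\lambda B\,\frac{SD\log S\,\log n}{n^{1-1/p}}+A,\tag{1}$$
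where $A=18\lambda\sqrt d\,\omega(h)$, or $A=384\lambda_*d\,\omega(h)^2$ under (U). The constant $C$ is independent of $n,d,B,\lambda$ and the architecture. Condition (C) is not assumed.

### Results

Let $A_0=15\lambda\sqrt d\,\omega(h)$, or $A_0=225\lambda_*d\,\omega(h)^2$ under (U). In both cases $\frac65A_0\le A$.

**Theorem 1.** *Let $n\ge2$, $W\ge\max\{d+2N,\,3N+4\}$ and $D\ge6M+1$. None of the four additional assumptions is needed for the following.*

*(a) We always have*
$$\mathbb E\,\mathcal E(\hat f)\le60\lambda B\sqrt{V/n}+A_0 .$$

*(b) Under (C),*
$$\mathbb E\,\mathcal E(\hat f)\le70\lambda(B+3\kappa\lambda)\,V/n+\tfrac65A_0 .$$

The architecture of [1] qualifies, since its width is at least $\max\{7d,12N+8\}$. Also $1\le V\le2SD\log S\log n$, because $n\ge2$ and $S\ge49$. Hence:

* **For $1<p\le2$, both forms of (1) hold with $C=120$.** Indeed, $\sqrt{V/n}\le V/n^{1-1/p}$ whenever $V\ge n^{1-2/p}$.
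* **Under (C), both forms of (1) hold for every $p$**, with $C=140(1+3\kappa\lambda/B)$.

The restriction on $p$ in the first statement cannot be removed.

**Theorem 2.** *Let $p>2$, $B=1$ and $L(u,y)=|u-y|$, and fix $d,N,M$. There is a fixed distribution, with bounded noise independent of $X$, that satisfies (U) and all the hypotheses of the printed theorem, and has the following property. For every $C$ and every choice of $\hat f$, both forms of (1) fail for all large $n$.*

### Previous work and what is new

The argument in [1] uses truncation and Bernstein's inequality. It imports three results:

* the approximation theorem of Shen, Yang and Zhang [2, Theorem 2.1], which extends work of Yarotsky [3];
* the pseudo-dimension bound of [4], which rests on Warren's theorem [5];
* a bound on covering numbers in terms of pseudo-dimension.

Most of the difficulty lies in the first. It cannot be avoided: for noiseless data and absolute loss, letting $n\to\infty$ in (1) gives that approximation bound in $L^1(\nu)$.

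Later approximation theorems [6–8] gain a logarithmic factor, higher smoothness or bounded weights. We do not need or reprove those gains. Nagler [8] also simplifies the standard components. These constructions all use bit extraction [9] and treat a neighbourhood of the cell boundaries separately.

On the statistical side, bounds of types (a) and (b) are familiar. Lipschitz losses are known to give fast rates under a Bernstein condition without moment assumptions on the response [10]. Fan, Gu and Zhou [11] give sharp results for deep Huber regression.

To my knowledge, Theorem 2 and the construction in Section 2 are new. That construction makes the following replacements.

| Usual component | Replacement |
|---|---|
| Exceptional region around cell boundaries | One pointwise limit |
| Bridges inserted between rows of the grid | A line reflected in the cube |
| Point-fitting subnetworks | One telescoping sum |
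| Quantisation and bit extraction | A tent map run backwards |

Sections 3 and 4 are short direct versions of classical arguments. They use no truncation, chaining, pseudo-dimension or quoted concentration inequality. A single inequality, Lemma 7, gives both parts of Theorem 1 and also Theorem 2.

We write $\sigma(u)=\max\{u,0\}$, and $[\,\cdot\,]$ for the indicator of a condition.

## 2. Approximation

**Proposition 3.** *For $W,D$ as in Theorem 1, there is a function $\phi$ with $|\phi-f^*|\le15\sqrt d\,\omega(h)$ on $[0,1]^d$ that is a pointwise limit, everywhere on the cube, of a sequence in $\mathcal F$.*

We first show that two real numbers can encode a slowly varying sequence of any length. Encoding by the orbit of a map appears in [12], and the greedy sign rule is that of sigma-delta modulation. Here the orbit itself is summed, so no digits are read.

**Lemma 4.** *Suppose that consecutive terms of $g_0,\dots,g_{M-1}$ differ by at most $\delta$. Then there are $y_0,z_0$ such that the recursion*
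$$y_{j+1}=y_j+z_j,\qquad z_{j+1}=4|z_j|-6\delta$$
*satisfies $|y_j-g_j|\le2\delta$ for $0\le j<M$.*

*Proof.* Work backwards from $y_{M-1}=g_{M-1}$ and $z_{M-1}=0$. Suppose that $|y_{j+1}-g_{j+1}|\le2\delta$ and $|z_{j+1}|\le2\delta$. Then $c=(z_{j+1}+6\delta)/4$ lies in $[\delta,2\delta]$, and $|y_{j+1}-g_j|\le3\delta$.

Let $z_j=c$ if $y_{j+1}\ge g_j$, and $z_j=-c$ otherwise. Put $y_j=y_{j+1}-z_j$. Then the recursion holds, $|z_j|\le2\delta$, and
$$|y_j-g_j|=\big||y_{j+1}-g_j|-c\big|\le2\delta.\qquad\square$$

### Programs

We describe the network as a program acting on real registers. A *switch* is an expression $v\,[s\ge0]$, where $v$ and $s$ are affine functions of the registers. A *step* starts with $m$ registers, evaluates $w$ switches, and forms a new list of registers as affine functions of these $m+w$ numbers. Its *cost* is $m+2w$. Affine changes of registers between steps are free.

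For fixed real $u,v,s$ and all large $K$,
$$u=\sigma(u+K)-K,\qquad v\,[s\ge0]=\sigma(v+K+K^2s)-\sigma(K+K^2s).\tag{2}$$
The second identity is a variant of [13, Remark 3.3] that also holds at $s=0$.

Substituting (2) turns each step into one hidden layer, whose width is the cost of the step. By induction on the steps, **at each fixed input, the resulting network agrees with the program for all large $K$.**

### Proof of Proposition 3

Put
$$q=NM,\qquad Q=\lfloor q^{2/d}\rfloor,\qquad\delta=\omega(2\sqrt d/Q).$$
Since $Q\ge1/(2h)$, subdividing segments gives
$$\delta\le\lceil4\sqrt d\,\rceil\,\omega(h)\le5\sqrt d\,\omega(h).$$

**Reduction to one dimension.** Let $\langle u\rangle=\operatorname{dist}(u,2\mathbb Z)$. This map is 1-Lipschitz and 2-periodic, and it is the identity on $[0,1]$. For integers $i\ge0$, define
$$g_i=f^*\big(\langle2i/Q\rangle,\langle2i/Q^2\rangle,\dots,\langle2i/Q^d\rangle\big).$$
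Then $|g_{i+1}-g_i|\le\delta$.

Given $x\in[0,1]^d$, let $m_k=\lfloor Qx_k/2\rfloor\in\{0,\dots,Q-1\}$ and
$$t=\frac{Qx_1}2+\sum_{k=2}^dQ^{k-1}m_k .$$
Then $0\le t<Q^d\le q^2$, and $i=\lfloor t\rfloor$ has base-$Q$ digits $m_1,\dots,m_d$, least significant first. So, modulo 2, the number $2i/Q^k$ lies in $\frac2Q[m_k,m_k+1)$. This interval also contains $x_k$. Therefore
$$|f^*(x)-g_{\lfloor t\rfloor}|\le\delta.\tag{3}$$

For $0\le b<Nq$, let $y(b),z(b)$ be the initial values that Lemma 4 gives for the block $g_{bM},\dots,g_{bM+M-1}$. The program has three stages.

**Stage 1: compute $t$.** Start with the registers $Qx_1/2,x_2,\dots,x_d$. Add to the first register the switches $Q^{k-1}[Qx_k\ge2j]$, for $2\le k\le d$ and $1\le j<Q$.

There are $(d-1)(Q-1)\le2q$ of them, because $q\ge Q^{d/2}\ge1+\frac d2(Q-1)$ when $d\ge2$. Taking $N$ at a time uses at most $2M$ steps, of cost at most $d+2N$.

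**Stage 2: look up the block.** Let $b=\lfloor t/M\rfloor$ and $a=\lfloor b/q\rfloor\in\{0,\dots,N-1\}$. One step computes
$$e_j=[t\ge jqM]=[a\ge j],\qquad1\le j<N.$$
Every function of $a$ is an affine function of $e=(e_j)$, by telescoping. For any table $T:\{0,\dots,Nq-1\}\to\mathbb R$,
$$T(b)=T(aq)+\sum_{j=1}^{q-1}\big(T(aq+j)-T(aq+j-1)\big)\,\big[t\ge(aq+j)M\big].$$
The first term is affine in $e$, and each summand is a switch in the registers $(t,e)$.

Apply this to the three tables $b$, $y(b)$ and $z(b)$, with three accumulators and $N$ switches per step. The whole stage uses at most $3M+1$ steps, of cost at most $(N+3)+2N$.

**Stage 3: run the recursion.** Keep only the registers $r=t-Mb\in[0,M)$, $y=y(b)$ and $z=z(b)$. For $j=1,\dots,M-1$, perform
$$(y,z)\leftarrow\big(y+z\,[r\ge j],\ \ 8z\,[z\ge0]-4z-6\delta\big).$$
These are $M-1$ steps of cost $7\le3N+4$. They run the recursion of Lemma 4 and freeze $y$ at index $\lfloor r\rfloor$. The final $y$ is therefore within $2\delta$ of $g_{bM+\lfloor r\rfloor}=g_{\lfloor t\rfloor}$. By (3), it is within $3\delta$ of $f^*(x)$.

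**Conclusion.** Let $\phi(x)=\sigma(y+B)-\sigma(y-B)-B$. This clips $y$ to $[-B,B]$, which does not increase the error.

Convert the program by (2) and append this clipping layer. The resulting networks are bounded by $B$ and converge pointwise to $\phi$ as $K\to\infty$. Their width is at most $W$, and their depth is at most
$$2M+(3M+1)+(M-1)+1=6M+1.$$
Padding with unused neurons and with layers $u\mapsto\sigma(u+B)-B$ puts them in $\mathcal F$. $\square$

### The approximation error

Put $\rho=15\sqrt d\,\omega(h)$. By dominated convergence, for any $\nu$,
$$\inf_{\mathcal F}\mathcal E\le\mathcal E(\phi)\le\lambda\rho .$$
Suppose (U) holds. If $\rho\le\varepsilon$, then $\mathcal E(\phi)\le\Lambda\rho^2$. Otherwise $\lambda\rho\le\lambda\rho^2/\varepsilon$. So, for either definition of $A_0$,
$$\inf_{\mathcal F}\mathcal E\le A_0.\tag{4}$$

## 3. Counting networks on a sample

A crude form of Warren's bound [5] is enough. The perturbation below is standard in real algebraic geometry [14], and it reduces the count to linear algebra.

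**Lemma 5.** *Let $\pi_1,\dots,\pi_m$ be real polynomials of degree at most $k$ on $\mathbb R^S$. The vector $([\pi_i(\theta)>0])_{i\le m}$ takes at most $(2mk+1)^S$ values.*

*Proof.* Choose one witness $\theta$ for each value. Subtract a small positive constant from all the $\pi_i$, so that the witnesses keep their vectors and no $\pi_i$ vanishes at a witness. For small $\epsilon>0$, the polynomial
$$G(\theta)=\prod_i\pi_i(\theta)^2-\epsilon\sum_j\theta_j^{2mk+2}$$
is positive at all witnesses.

The open set $\{G>0\}$ is bounded, and no $\pi_i$ vanishes on it. So the witnesses lie in distinct components of this set. Each component contains a local maximum of $G$, and it remains to count the critical points of $G$.

On the critical set, each $\theta_j^{2mk+1}$ equals a polynomial of smaller total degree. By repeated substitution, every polynomial agrees on that set with a linear combination of the $(2mk+1)^S$ monomials whose exponents are all at most $2mk$. Polynomials interpolate arbitrary data on finite sets, so there are at most $(2mk+1)^S$ critical points. $\square$

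We apply this layer by layer, as in [4, 9].

**Lemma 6.** *Given $2n$ points, there is a set $\mathcal F_0\subset\mathcal F$ with at most $e^{3V}$ elements such that each $f\in\mathcal F$ is within $2B/n$, at all these points, of some member of $\mathcal F_0$.*

*Proof.* Fix which neurons in the layers before layer $l$ are active at each point. On the corresponding set of parameters, the $2nW$ pre-activations of layer $l$ are fixed polynomials of degree at most $l$. By Lemma 5, layer $l$ has at most $(4nWD+1)^S$ activation patterns on this set.

Once all patterns are fixed, the $2n$ outputs are polynomials of degree at most $D+1$. Compare each output with the $n$ levels $-B+2Bj/n$, $1\le j\le n$. There are at most $(4n^2(D+1)+1)^S$ outcomes.

Each of these $D+1$ counts is at most $(5n^2S)^S\le(nS)^{2S}$. Their product is at most $e^{3V}$, since $D\ge2$. Choose one member of $\mathcal F$ for each outcome that occurs in $\mathcal F$. $\square$

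## 4. Proof of Theorem 1

The next lemma is a symmetrisation with a quadratic offset, in the spirit of [15].

**Lemma 7.** *For $0<\tau\le1$,*
$$\mathbb E\,\mathcal E(\hat f)\le\mathbb E\inf_{f\in\mathcal F}\{R_n(f)-R_n(f^*)\}+\frac{\tau\lambda}{2B}\,\mathbb E\|\hat f-f^*\|^2+\frac{57\lambda BV}{\tau n}.$$

*Proof.* Put
$$\ell_f(x,y)=\frac{L(f(x),y)-L(f^*(x),y)}{2\lambda B}.$$
Then $|\ell_f|\le|f-f^*|/(2B)\le1$ for every $y$. This is why no moment of $Y$ is needed.

Write $P$ and $P_n$ for the population and sample means, and let $\psi(u,v)=u-v-\tau u^2$. With an independent copy $(Z_i')$ of the sample, Jensen's inequality gives
$$\Delta:=\mathbb E\sup_{\mathcal F}\{P\ell_f-P_n\ell_f-\tau P\ell_f^2\}\le\mathbb E\sup_{\mathcal F}\frac1n\sum_i\psi\big(\ell_f(Z_i'),\ell_f(Z_i)\big).$$

Swap each pair $(Z_i,Z_i')$ according to an independent fair coin. This does not change the expectation. Condition on the unswapped data, and replace $\mathcal F$ by the set $\mathcal F_0$ of Lemma 6. Each value of $\ell_f$ moves by at most $1/n$, so each value of $\psi$ moves by at most $4/n$.

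For $|u|,|v|\le1$, we have $|\psi(u,v)|\le2|u|+|v|$. Hence
$$\psi(u,v)+\psi(v,u)=-\tau(u^2+v^2),\qquad\psi(u,v)^2+\psi(v,u)^2\le9(u^2+v^2).$$
Take $s=\tau/9$. Since $e^x\le1+x+x^2$ for $|x|\le1$,
$$\tfrac12\big(e^{s\psi(u,v)}+e^{s\psi(v,u)}\big)\le1.$$
So for each $f$, the sum $\Psi_f$ of the $n$ swapped terms satisfies $\mathbb E_{\rm coins}e^{s\Psi_f}\le1$. It follows that
$$\mathbb E_{\rm coins}\max_{\mathcal F_0}\Psi_f\le\frac1s\log\sum_{f\in\mathcal F_0}\mathbb E_{\rm coins}e^{s\Psi_f}\le\frac{27V}\tau .$$
Thus $\Delta\le27V/(\tau n)+4/n\le28V/(\tau n)$.

Evaluate the supremum defining $\Delta$ at $\hat f$, and multiply by $2\lambda B$. The optimisation tolerance adds at most $\lambda B/n\le\lambda BV/(\tau n)$. $\square$

*Proof of Theorem 1.* By (4), the first term on the right of Lemma 7 is at most $\inf_{\mathcal F}\mathcal E\le A_0$.

(a) If $V>n$, use $\mathcal E(\hat f)\le2\lambda B$. Otherwise take $\tau=\sqrt{V/n}$ and use $\|\hat f-f^*\|\le2B$.

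(b) Take $\tau=B/(B+3\kappa\lambda)$. By (C), the middle term is at most $\frac16\mathbb E\,\mathcal E(\hat f)$. Move it to the left and multiply by $\frac65$. $\square$

## 5. Proof of Theorem 2

It is classical that the sample median converges slowly when the noise density vanishes at the median. Lemma 7 transfers this effect to networks.

Choose an integer $k\ge2$ with
$$\frac12+\frac1{2k}<1-\frac1p.\tag{5}$$
Let $X$ be uniform on the cube. Let $Y$ be independent of $X$ and symmetric, with $\mathbb P(|Y|\le u)=u^k$ for $0\le u\le1$. By symmetry,
$$\mathbb E|c-Y|-\mathbb E|Y|=\int_0^{|c|}\mathbb P(|Y|\le u)\,du .$$
So $f^*=0$ is the risk minimiser, unique up to null sets, and
$$\mathcal E(f)=\frac1{k+1}\int|f|^{k+1}\,d\nu\qquad\text{for }|f|\le1.\tag{6}$$

Condition (U) holds with $\Lambda=\varepsilon=1$. The pseudo-dimension of the fixed class $\mathcal F$ is finite [4], so all hypotheses of the printed theorem hold for large $n$. Since $\omega=0$, both forms of (1) assert that
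$$\mathbb E\,\mathcal E(\hat f)=O\big(n^{-(1-1/p)}\log n\big).\tag{7}$$

**A constant function beats $f^*$ on the sample.** Let $\alpha=(8\sqrt n)^{-1/k}$ and $\xi=\frac1n\sum_i\operatorname{sgn}Y_i$. We have $\mathbb E\xi^2=1/n$ and $\mathbb E\xi^4\le3/n^2$. Hölder's inequality gives
$$\mathbb E|\xi|\ge\frac{(\mathbb E\xi^2)^{3/2}}{(\mathbb E\xi^4)^{1/2}}\ge\frac1{2\sqrt n}.$$
For $c=\pm\alpha$ and every $y$,
$$|c-y|-|y|\le-c\operatorname{sgn}y+2\alpha\,[\,|y|\le\alpha\,].$$
Both constant functions $\pm\alpha$ belong to $\mathcal F$. Choosing the one with the sign of $\xi$ gives
$$\mathbb E\inf_{\mathcal F}\{R_n(f)-R_n(0)\}\le-\frac\alpha{2\sqrt n}+2\alpha^{k+1}=-\frac\alpha{4\sqrt n}.$$

**The estimator cannot be too close to $f^*$.** Since $\mathcal E\ge0$ and $\lambda=B=1$, Lemma 7 gives
$$\frac\alpha{4\sqrt n}\le\frac\tau2\,\mathbb E\|\hat f\|^2+\frac{57V}{\tau n}.$$
Take $\tau=456V/(\alpha\sqrt n)$. This is at most 1 for large $n$, because $V=O(\log n)$ and $k\ge2$. We obtain
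$$\mathbb E\|\hat f\|^2\ge\frac{\alpha^2}{1824V}.$$
By (6) and Jensen's inequality,
$$\mathbb E\,\mathcal E(\hat f)\ge\frac1{k+1}\Big(\frac{\alpha^2}{1824V}\Big)^{(k+1)/2}\ge c_0\,n^{-\frac12-\frac1{2k}}(\log n)^{-(k+1)/2},$$
where $c_0>0$ does not depend on $n$. By (5), this exceeds every constant multiple of the rate in (7) for all large $n$. $\square$

**Where the original argument fails.** Step 2 of the proof of [1, Lemma 3.1] uses $\mathbb Eg^2\le4\lambda\beta_n\mathbb Eg$ for an excess loss $g$ with $|g|\le4\lambda\beta_n$. This would be valid if $g\ge0$, but excess losses change sign. For a small constant predictor $c$ in our example, $\mathbb Eg^2\sim c^2$, while $\mathbb Eg=|c|^{k+1}/(k+1)$. Condition (C) supplies a valid inequality of the required kind.
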